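# Max-plus series that are maxima of k min-plus series are k-ambiguous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lombardy and Mairesse proved that a series which is both max-plus and min-plus rational is unambiguous. Colcombet and Lombardy extended this to trees and to separation. We characterise every level of finite ambiguity, for words and trees with real weights: a max-plus series is k-ambiguous if and only if it is a maximum of k min-plus series. It is finitely ambiguous if and only if it is a nondecreasing function, otherwise arbitrary, of finitely many min-plus series. For rational weights, it follows that equivalence of two max-plus automata is decidable as soon as one of them is finitely ambiguous. We also obtain separators of single-exponential size for k = 1, and show that separation fails for k = 2.

## 1. Introduction

Inputs are finite trees over a finite ranked alphabet; words are a special case. An automaton with real weights accepts a regular set D of trees. It defines a *max-plus series* D → ℝ, given by the largest weight of an accepting run, and a *min-plus series*, given by the smallest.

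A series is *k-ambiguous* if it is the max-plus series of an automaton with at most k accepting runs on each input. It is *unambiguous* if k = 1, and *finitely ambiguous* if some k works. Series appearing in the same statement have the same nonempty domain D. Vectors are compared coordinatewise.

### Previous results

- Lombardy and Mairesse [LM] proved that a word series which is both max-plus and min-plus is unambiguous.
- The strongest extension I know is due to Colcombet and Lombardy [CL]. On trees, if f is max-plus, g is min-plus and f ≤ g, then f ≤ h ≤ g for some unambiguous h. Their automaton stores whole trees, up to a pumping bound, in its states. They remark that integer weights can be handled by storing bounded weight differences, but that they know no way to do this for real weights.
- Equivalence of max-plus automata is undecidable [K1]. It is decidable if one automaton is unambiguous [K2, LM], or if both are finitely ambiguous ([W, HIJ] for words, [P] for trees).
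- It is decidable whether a finitely ambiguous automaton defines an unambiguous series [KLMP, P]. For words and integer weights, this is now known for arbitrary automata [AAS].

### New results

A *selector* of an automaton is a regular set of accepting runs that contains exactly one run on each accepted tree. A family of selectors is *complete* if, on each accepted tree, one of them selects a run of maximal weight.

**Theorem 1.** Let f be the max-plus series of an automaton A, and let k ≥ 1. The following are equivalent.

1. f is the maximum of k min-plus series.
2. $f=\max_{1\le i\le k}\Phi_i(g_1,\dots,g_m)$ for some min-plus series $g_1,\dots,g_m$ and concave nondecreasing functions $\Phi_i:\mathbb R^m\to\mathbb R$.
3. f + f′ is k-ambiguous for some max-plus series f′.
4. f is k-ambiguous.
5. A has a complete family of k selectors.

The theorem of [LM] is (1) ⇔ (4) for words and k = 1. Pointwise sum is the Hadamard product of the max-plus semiring, so (3) ⇒ (4) says that Hadamard factors of k-ambiguous series are k-ambiguous. The automata in (1)–(3) defining f, f′ and the min-plus series may have any ambiguity.

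For finite ambiguity, monotonicity alone suffices.

**Theorem 2.** Let f be the max-plus series of A. The following are equivalent.

1. There are a tuple $g=(g_1,\dots,g_m)$ of min-plus series and a constant C such that, for all s, s′ ∈ D,
$$g(s')\le g(s)\ \Longrightarrow\ f(s')\le f(s)+C.$$
2. f = Φ∘g for a tuple g of min-plus series and a nondecreasing function $\Phi:\mathbb R^m\to\mathbb R$.
3. f is finitely ambiguous.
4. A has a finite complete family of selectors.

For example, a max-plus series that can be built from min-plus series using max, min, sums and rounding is finitely ambiguous.

**Theorem 3.** Suppose the weights are rational.

- (a) Equivalence of an arbitrary max-plus automaton with a finitely ambiguous one is decidable.
- (b) Given any max-plus automaton whose series is finitely ambiguous, one can compute the least k for which the series is k-ambiguous, and a k-ambiguous automaton for it.

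Part (a) holds although the inequality 0 ≤ f is undecidable for max-plus f [K1]. Part (b) makes Theorems 1 and 2 effective without taking the min-plus automata as input.

The last theorem strengthens the separation theorem of [CL] and shows that it has no analogue at the next level.

**Theorem 4.**

- (a) Let f ≤ g, where f is max-plus and g is min-plus, given by tree automata of total size n with arbitrary real weights. Then f ≤ h ≤ g for a series h defined by an unambiguous automaton with $2^{O(n^5\log n)}$ states.
- (b) There are a max-plus word series f and min-plus word series $g_+,g_-$ with $f\le\max(g_+,g_-)$ such that every max-plus automaton whose series h satisfies $f\le h\le\max(g_+,g_-)$ is exponentially ambiguous.

Here the size counts states, transitions and their arities, and ignores the weights. An exponential blow-up in (a) is unavoidable even with zero weights, because some n-state automata on two letters need $2^n-1$ states when made unambiguous [Le].

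The proof of Theorem 1 has two steps. An exchange argument on transition counts gives finitely many selectors (Section 3). Compactness and averaging then reduce their number to k (Section 4).

## 2. Preliminaries

An automaton has a finite set Q of states and a finite set E of weighted transitions $a(q_1,\dots,q_r)\to q$. We call q the *head* and the $q_i$ the *children* of this transition.

To absorb final weights, we put an extra node with a special unary letter above the root of every tree. Each final state q gives a transition on this letter with child q and head ⊤, where ⊤ is a state used nowhere else.

A *run* is a consistent labelling of all nodes by transitions, so runs are always accepting. A *partial run* is such a labelling of a subtree or of a context (a tree with one hole). The *count vector* $\bar\rho\in\mathbb N^E$ records how often ρ uses each transition. The weight of ρ is a linear form in $\bar\rho$.

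We use the effective equivalence between regularity and definability in monadic second-order logic (MSO) on finite trees [TW]. The first lemma is standard; compare [W, KLMP, P].

**Lemma 5.**

- (i) The weight of the run chosen by a selector is an unambiguous series.
- (ii) For every regular set R of runs, some selector chooses a run of R on every tree that has one.
- (iii) A series is k-ambiguous if and only if it is a maximum of k unambiguous series.

*Proof.* For (i), guess the run and check it with a deterministic bottom-up automaton for the selector.

Order the runs on a given tree lexicographically along the preorder traversal. This order is MSO-definable. For (ii), select the first run in R if there is one, and otherwise the first run.

For (iii), take a k-ambiguous automaton. For i ≤ k, select the i-th run, or the first if there are fewer than i, and apply (i). For the converse, take a disjoint union. ∎

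Define a linear map $\partial:\mathbb Z^E\to\mathbb Z^Q$ by sending $a(q_1,\dots,q_r)\to q$ to $[q]-\sum_i[q_i]$, where [q] is the basis vector of q. We use the following form of Parikh's theorem [E, Theorem 3.1], obtained by reading transitions as productions of a grammar with start symbol ⊤.

> A vector $p\in\mathbb N^E$ is the count vector of a run if and only if ∂p = [⊤] and the head of every transition in the support of p is reachable from ⊤. Reachability is from heads to children, through transitions in the support of p.

Thus the set of count vectors of runs is effectively Presburger-definable, that is, semilinear. The following consequence is immediate.

**Lemma 6.** Let p be the count vector of a run, and let $z\in\mathbb Z^E$ satisfy ∂z = 0. If p + z is nonnegative and has the same support as p, then p + z is the count vector of a run on some tree.

A *loop* is a partial run on a nonempty context with the same state at the root and at the hole. For H ⊆ E put
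$$Z_H=\{z\in\mathbb N^E:\ \partial z=0,\ \operatorname{supp}z\subseteq H\}.$$

**Lemma 7.** The monoid $Z_H$ is generated by the count vectors of finitely many loops.

*Proof.* If z′ ≤ z both lie in $Z_H$, so does z − z′. Hence $Z_H$ is generated by its minimal nonzero elements, which are finitely many by Dickson's lemma.

Given such a z, take $z_e$ copies of each transition e. Since ∂z = 0, we can match heads bijectively with child positions carrying the same state. Every copy then has exactly one parent, so each connected component contains exactly one cycle. Cutting one edge of that cycle turns the component into a loop. Thus z is a sum of count vectors of loops, all of which lie in $Z_H$. ∎

## 3. Finitely many selectors

We need a variant of the usual decomposition of subsets of $\mathbb N^E$ into ideals.

**Lemma 8.** Every set $O\subseteq\mathbb N^E$ is a finite union of sets $O_\nu$, each with a set $H_\nu\subseteq E$ such that:

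- (i) each coordinate outside $H_\nu$ is constant on $O_\nu$;
- (ii) for every N, some $p\in O_\nu$ has $p_e\ge N$ for all $e\in H_\nu$.

*Proof.* Use induction on |E|. The cases O = ∅ and E = ∅ are trivial. If (ii) holds for O with H = E, we are done. Otherwise, for some N, the finitely many slices $\{p\in O:p_e=c\}$ with e ∈ E and c < N cover O. Apply induction to each slice. ∎

**Proof of Theorem 2.** Lemma 5 gives (4) ⇒ (3). It also gives (3) ⇒ (2), with Φ = max, since unambiguous series are min-plus. The implication (2) ⇒ (1) holds with C = 0. It remains to prove (1) ⇒ (4).

As in [LM], we start from a product automaton: that of A and automata for $g_1,\dots,g_m$. Let E be its set of transitions. A run π of the product is a tuple of runs on one tree. Write $x(\bar\pi)$ for the weight of its A-component, and $y(\bar\pi)\in\mathbb R^m$ for the weights of the other components. The maps x and y are linear. For every run π on t,
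$$x(\bar\pi)\le f(t),\qquad y(\bar\pi)\ge g(t).\tag{1}$$

Call π *optimal* if equality holds in both. Every t ∈ D has an optimal run, because the components can be chosen independently.

Apply Lemma 8 to the set O of count vectors of optimal runs. Let $R_\nu$ be the set of all runs of the product, optimal or not, whose counts outside $H_\nu$ equal the constants of $O_\nu$. This set is regular.

*Claim.* If t has an optimal run π with $\bar\pi\in O_\nu$, then every run $\pi'\in R_\nu$ on t satisfies $x(\bar\pi')=f(t)$.

Put $z=\bar\pi-\bar\pi'$. Then ∂z = 0 and z vanishes outside $H_\nu$. By (1), x(z) ≥ 0 and y(z) ≤ 0. Suppose x(z) > 0, and choose a positive integer n with n·x(z) > C.

By Lemma 8(ii), some tree s has an optimal run whose count vector p satisfies $p_e>n|z_e|$ for all $e\in H_\nu$. Then p + nz is nonnegative and has the same support as p. By Lemma 6 it is the count vector of a run on some tree s′ ∈ D. Applying (1) to that run gives
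$$g(s')\le y(p)+n\,y(z)\le g(s),\qquad f(s')\ge x(p)+n\,x(z)>f(s)+C.$$
This contradicts the hypothesis and proves the claim.

Project $R_\nu$ to a regular set of runs of A, and let $S_\nu$ be the selector given by Lemma 5(ii). For t ∈ D, choose an optimal run π on t and an index ν with $\bar\pi\in O_\nu$. Since $\pi\in R_\nu$, the selector $S_\nu$ chooses on t the A-component of a run in $R_\nu$. By the claim, its weight is f(t). So the finite family $(S_\nu)$ is complete. ∎

## 4. From finitely many selectors to k

### 4.1 Concavity under pumping

Fix a tree and contexts $c_1,\dots,c_r$, each assigned to an edge of the tree. For $n\in\mathbb N^r$, let t(n) be obtained by inserting $n_j$ stacked copies of $c_j$ on its edge. Contexts assigned to the same edge are inserted in a fixed order. We call (t(n)) a *pumping family*.

**Lemma 9.** Let g be a min-plus series defined on a pumping family. There is M ≥ 1 such that, whenever all coordinates of $n^0$ are at least M, the function
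$$v\mapsto g(t(n^0+Mv)),\qquad v\in\mathbb N^r,$$
is a minimum of finitely many affine functions. Every positive multiple of M has the same property.

*Proof.* Let $\Gamma_j$ be the min-plus matrix of least weights of partial runs on $c_j$, indexed by the states at the root and at the hole. Fix the states at both ends of each inserted block. This expresses g(t(n)) as a minimum of finitely many terms
$$\kappa+\sum_j(\Gamma_j^{\,n_j})_{p_jq_j},$$
with κ independent of n.

It therefore suffices to show that an entry $(\Gamma^n)_{pq}$ is, for large n in each residue class modulo L = |Q|!, a minimum of finitely many affine functions of n. The empty minimum +∞ is allowed. This is classical, and we recall a proof.

For S ⊆ Q, let ω(n) be the least weight of a walk of length n from p to q, in the graph of Γ, whose vertex set is exactly S. If S contains no cycle, then ω(n) = ∞ for n ≥ |Q|. Otherwise let λ be the least mean weight of a simple cycle in S, and put ψ(n) = ω(n) − λn. Inserting copies of that cycle shows ψ(n + L) ≤ ψ(n).

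A walk decomposes into a simple path and simple cycles. After λ is subtracted from each edge, the simple cycles in S have nonnegative weight. So ψ takes only finitely many values below any given bound. Hence ψ is eventually constant, possibly infinite, on each residue class modulo L.

Take the minimum over S, and let M be a large enough multiple of L. ∎

### 4.2 The reduction

Let $f=\max(h_1,\dots,h_d)$, with each $h_j$ unambiguous. Let U be the product of unambiguous automata for the $h_j$, and let E be its set of transitions. Write p(t) for the count vector of the unique run of U on t, and put P = p(D). Then $h_j(t)=\ell_j(p(t))$ for linear forms $\ell_j$.

Write $p\equiv_N p'$ if, in each coordinate, the two entries are either equal, or both at least N and congruent modulo N. This equivalence has finitely many classes. The trees t for which p(t) lies in a given class form a regular set.

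Call X ⊆ P *k-good* if there is a nonempty J ⊆ {1,…,d} with |J| ≤ k such that
$$\max_{j\in J}\ell_j=\max_{j\le d}\ell_j\quad\text{on }X.$$
Subsets of k-good sets are k-good.

**Proposition 10.** Suppose f also satisfies condition (2) of Theorem 1. Then, for some N, every $\equiv_N$-class of P is k-good.

*Proof.* Suppose not. The relation $\equiv_{(N+1)!}$ refines $\equiv_{N!}$. By König's lemma there is a chain $X_1\supseteq X_2\supseteq\cdots$ in which $X_N$ is an $\equiv_{N!}$-class of P that is not k-good.

*Step 1: one pumping family covers some $X_N$.* Let H be the set of e ∈ E such that $p_e\ge N!$ for all N and all $p\in X_N$. Each coordinate outside H is constant on some $X_N$. Choose $N_0$ so that all of them are constant on $X_{N_0}$, and choose t with $p^0=p(t)\in X_{N_0}$.

By Lemma 7, $Z_H$ is generated by the count vectors $z_1,\dots,z_r$ of some loops. The run on t uses every transition of H, so it contains the root state of each of these loops. Inserting the loops at such occurrences gives a pumping family in D with
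$$p(t(n))=p^0+\sum_j n_jz_j.$$
Take M as in Lemma 9, common to $g_1,\dots,g_m$.

Choose $N_1\ge\max(N_0,dM)$ and $p^1\in X_{N_1}$, with $N_1$ so large that $p^1\ge p^0+M\sum_jz_j$. The difference of the two sides lies in $Z_H$. Hence $p^1=p(t(n^0))$ for some $n^0$ whose coordinates are all at least M.

Choose $N_2\ge N_1$ so large that $p\ge p^1$ for every $p\in X_{N_2}$. For such p, the vector $p-p^1$ lies in $Z_H$. Its coordinates are divisible by dM, because $p\equiv_{N_1!}p^1$. Therefore
$$X_{N_2}\subseteq Y:=p^1+dM\cdot Z_H.$$
Put $s(v)=t(n^0+Mv)$. Then $Y=\{p(s(v)):v\in d\,\mathbb N^r\}$.

*Step 2: Y is k-good.* The functions $a_j(v)=h_j(s(v))$ are affine. By Lemma 9, and because $\Phi_i$ is concave and nondecreasing, each function $G_i(v)=\Phi_i(g(s(v)))$ extends to a concave function on $\mathbb R^r$. On $\mathbb N^r$ we have
$$F(v):=f(s(v))=\max_{j\le d}a_j(v)=\max_{i\le k}G_i(v).$$

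The k sets $V_i=\{v\in d\,\mathbb N^r:G_i(v)=F(v)\}$ cover $d\,\mathbb N^r$. We claim that for each i, a single $a_j$ equals F on all of $V_i$.

If not, choose for each j ≤ d a point $v^{(j)}\in V_i$ with $a_j(v^{(j)})<F(v^{(j)})$. The average u of these d points lies in $\mathbb N^r$. For every j,
$$a_j(u)=\frac1d\sum_l a_j(v^{(l)})<\frac1d\sum_lF(v^{(l)})=\frac1d\sum_lG_i(v^{(l)})\le G_i(u)\le F(u).$$
This contradicts $F(u)=\max_ja_j(u)$ and proves the claim.

Choosing one index j for each i shows that Y is k-good. Then $X_{N_2}$ is k-good, a contradiction. ∎

**Proof of Theorem 1.** Lemma 5 gives (5) ⇒ (4), and f′ = 0 gives (4) ⇒ (3).

For (3) ⇒ (1), write $f+f'=\max(u_1,\dots,u_k)$ with each $u_i$ unambiguous. Then $f=\max_i(u_i-f')$. Both $u_i$ and −f′ are min-plus, and so is their sum, by the product construction.

For (1) ⇒ (2), let the $\Phi_i$ be the coordinate projections.

Finally assume (2). The function $\max_i\Phi_i$ is nondecreasing, so Theorem 2 gives a complete family of selectors $S_1,\dots,S_d$ of A. Apply Proposition 10 to their weight series. For each $\equiv_N$-class X of P, list a witnessing set J as j(X,1),…,j(X,k), with repetitions if necessary.

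For i ≤ k, define $S'_i$ to agree with $S_{j(X,i)}$ on the trees t with p(t) ∈ X. These sets of trees form a finite regular partition of D. So $S'_1,\dots,S'_k$ are selectors, and they form a complete family. ∎

**The bound k is optimal.** On words over $\{a_1,\dots,a_k\}$, let $f(w)=\max_i|w|_{a_i}$. This is a maximum of k min-plus series. Suppose it were a maximum of k − 1.

Apply Lemma 9 to the words $a_1^{M+Mv_1}\cdots a_k^{M+Mv_k}$, and let $e_1,\dots,e_k$ be the unit vectors. One of the k − 1 series takes the value 3M at two points $2e_i\ne2e_j$. By concavity it is at least 3M at $e_i+e_j$, where f equals 2M. This is impossible, so f is not (k − 1)-ambiguous.

## 5. Algorithms: proof of Theorem 3

Let f be max-plus and $h_1,\dots,h_d$ unambiguous, all with rational weights. The inequality
$$f\le\max_jh_j\tag{2}$$
is decidable by a known argument (compare [FGR, P]). It fails exactly when the product automaton has a run whose f-component weighs more than each of its other components. This is a Presburger condition on count vectors.

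Whether a regular set of runs is a selector is an MSO question, so the selectors of A can be enumerated. Completeness of a finite family is an instance of (2). By Theorem 2, the search for a finite complete family terminates if and only if the series of A is finitely ambiguous.

**(a)** First check that the domains agree. Then run two searches in parallel: one for a tree on which the values differ, and one for finite complete families of selectors for both automata.

If the series differ, the first search terminates. If they are equal, both are finitely ambiguous, so the second terminates. Whenever the second search terminates, two instances of (2) decide equality.

**(b)** Find a complete family, with weight series $h_1,\dots,h_d$, and use the notation of Section 4.2. By Proposition 10 and the proof of Theorem 1, f is k-ambiguous if and only if, for some N, all $\equiv_N$-classes of P are k-good.

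To decide this we use a theorem of Choffrut and Grigorieff [CG] on separation by recognisable sets (see also [CKZ]):

> Given semilinear sets $X,Y\subseteq\mathbb N^c$, it is decidable whether there is an N such that no element of X is $\equiv_N$-equivalent to an element of Y.

Let $J_1,\dots,J_s$ be the nonempty subsets of {1,…,d} of size at most k. The sets
$$B_i=\{p\in P:\ \max_{j\in J_i}\ell_j(p)<\max_{j\le d}\ell_j(p)\}$$
are effectively semilinear. A class fails to be k-good exactly when it meets every $B_i$. Such a class exists exactly when some element of $B_1\times\cdots\times B_s$ is $\equiv_N$-equivalent to an element of the diagonal $\{(p,\dots,p):p\in\mathbb N^E\}$.

The quoted theorem therefore decides whether f is k-ambiguous. Test k = 1,…,d. For the least successful k, search for N and build the k selectors as in the proof of Theorem 1. ∎

## 6. Separation: proof of Theorem 4

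### 6.1 Small separators

We decompose the real weights into a few integer weightings of bounded size. Each is then handled by storing bounded differences, the technique mentioned in [CL] for integers.

Let A and B define f and g, with weight vectors α and β. Call a pair of states (p,q) *useful* if it occurs in a run of A × B.

For a useful pair, let φ(p,q) be the supremum of α(ρ) − β(σ) over partial runs ρ of A and σ of B on a common tree, with root states p and q. This is finite: such a pair can be grafted into one fixed run of A × B, and f ≤ g.

Consider transitions $e:a(p_1,\dots,p_r)\to p$ of A and $e':a(q_1,\dots,q_r)\to q$ of B such that (p,q) and all $(p_i,q_i)$ are useful. Then
$$\alpha_e-\beta_{e'}+\sum_i\varphi(p_i,q_i)\le\varphi(p,q),\qquad\varphi(\top,\top)\le0.\tag{3}$$

*Decomposition.* Regard (3) as a homogeneous linear system in (α,β,φ). It has $d\le n+n^2$ variables and integer coefficients of absolute value at most n. Intersect its solution cone with a closed orthant containing our solution, which gives a pointed polyhedral cone.

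By Cramer's rule, each extreme ray has an integer generator with entries of absolute value at most $W=d!\,n^d$. By Carathéodory's theorem,
$$(\alpha,\beta,\varphi)=\sum_{j=1}^d\lambda_j(\alpha^j,\beta^j,\varphi^j),\qquad\lambda_j\ge0,$$
where each $(\alpha^j,\beta^j,\varphi^j)$ is an integer solution of (3) with entries in [−W,W].

*Claim.* For each j there is an unambiguous automaton with at most $4^n(2W+1)^n$ states whose series $h_j$ satisfies
$$\alpha^j(\rho)\le h_j(t)\le\beta^j(\sigma)$$
for all t ∈ D and all runs ρ of A and σ of B on t.

Given the claim, $h=\sum_j\lambda_jh_j$ satisfies α(ρ) ≤ h(t) ≤ β(σ) for all such runs, so f ≤ h ≤ g. The product automaton for h has at most $(4^n(2W+1)^n)^d=2^{O(n^5\log n)}$ states, as required.

*Proof of the claim.* Drop the index j. For a node v of t, let $K_v$ and $L_v$ be the sets of states that occur at v in runs on t of A and of B, respectively. Both are nonempty, and every pair in $K_v\times L_v$ is useful.

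An unambiguous automaton with domain D and at most $4^n$ states provides these sets. It computes the states reachable from below bottom-up, and the states that can be continued above top-down [CL, Section 3.2].

On top of this automaton, we compute deterministically, bottom-up, integers $x_p\in[-2W,0]$ for $p\in K_v$ and $y_q\in[-W,W]$ for $q\in L_v$, such that
$$x_p-y_q\le\varphi(p,q).\tag{4}$$

Let $x^{(i)},y^{(i)}$ be the values at the children $v_i$ of v. Put
$$x'_p=\max_e\Big(\alpha_e+\sum_ix^{(i)}_{p_i}\Big),\qquad y'_q=\min_{e'}\Big(\beta_{e'}+\sum_iy^{(i)}_{q_i}\Big).$$
Here e and e′ range over the transitions on the letter of v with heads p and q and with children $p_i\in K_{v_i}$ and $q_i\in L_{v_i}$. Both ranges are nonempty. By (3), and (4) at the children, $x'_p-y'_q\le\varphi(p,q)$.

The new automaton outputs the weight $c=\max_px'_p$ at v, and stores
$$x_p=\max(x'_p-c,\,-2W),\qquad y_q=\min(y'_q-c,\,W).$$
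Taking p with $x'_p=c$ shows $y'_q-c\ge-\varphi(p,q)\ge-W$. So the stored values lie in the stated ranges.

If $x_p=-2W$ or $y_q=W$, then $x_p-y_q\le-W\le\varphi(p,q)$. Otherwise $x_p-y_q=x'_p-y'_q$. In both cases (4) holds.

Let $C_v$ be the total output in the subtree at v. Suppose ρ and σ have states p and q at v. By induction, their restrictions to this subtree satisfy
$$\alpha(\rho|_v)\le C_v+x_p,\qquad\beta(\sigma|_v)\ge C_v+y_q.$$
At the top node, $K_v$ and $L_v$ contain only ⊤. Hence $x_\top=0$ and $y_\top\ge-\varphi(\top,\top)\ge0$. So the total output lies between α(ρ) and β(σ). ∎

### 6.2 Failure for two min-plus series

Let D consist of the words $w=w_1c\cdots w_rc$ with r ≥ 1 and $w_i\in\{a,b\}^*$. Put $\delta(u)=|u|_a-|u|_b$ and
$$f(w)=\sum_i|\delta(w_i)|,\qquad\mu(w)=\min_j\sum_{i\ne j}|w_i|,\qquad g_\pm(w)=2\mu(w)\pm\delta(w).$$
The series f is max-plus: guess a sign for each $w_i$. The series $g_\pm$ are min-plus: guess j. If j attains μ(w), then
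$$f(w)\le|\delta(w_j)|+\mu(w)\le|\delta(w)|+2\mu(w)=\max(g_+(w),g_-(w)).$$

Consider a max-plus automaton whose series h satisfies f ≤ h ≤ |δ| + 2μ. Let it have n states and weights in [−W,W], with W ≥ 1.

Unary regular languages are ultimately periodic. So we can choose N ≥ n with the following property. For x ∈ {a,b}, states p, s, q, and any positive multiple L of N, if a path from p to q through s is labelled $x^L$, then some such path is labelled $x^N$.

Let $\gamma_x(s)$ be the largest mean weight of a simple cycle through s labelled only by x, or −∞ if there is none. Fix r and put $u=(a^Nb^Nc)^r$. For a run π on u, let $\gamma_{i,x}(\pi)$ be the maximum of $\gamma_x(s)$ over the states s visited in the i-th block of x's, endpoints included. Since N ≥ n, this number lies in [−W,W].

*Upper bound.* Every run π on u satisfies
$$\gamma_{i,a}(\pi)+\gamma_{i,b}(\pi)\le0\quad\text{for all }i.\tag{5}$$
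To see this, use the two maximising cycles to add m·n! letters to both the i-th a-block and the i-th b-block. The new word has δ = 0 and μ ≤ |u|, so h is at most 2|u| on it. The weight of the run has changed by $m\,n!\,(\gamma_{i,a}(\pi)+\gamma_{i,b}(\pi))$. Letting m → ∞ gives (5).

*Lower bound.* For every $\varepsilon\in\{a,b\}^r$, some run π on u satisfies
$$\sum_i\gamma_{i,\varepsilon_i}(\pi)\ge r/2.\tag{6}$$
For each i, lengthen the i-th $\varepsilon_i$-block of u to length L, a large multiple of N. Since h ≥ f, the new word has a run of weight at least r(L − N).

In the i-th long block, choose a visited state $s_i$ that maximises $\gamma_{\varepsilon_i}$. Decomposing into a simple path and simple cycles bounds the weight of this block by $L\gamma_{\varepsilon_i}(s_i)+2nW$.

Replace each long block by a path labelled $\varepsilon_i^N$ through $s_i$ with the same endpoints. This gives a run π on u with
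$$r(L-N)\le L\sum_i\gamma_{i,\varepsilon_i}(\pi)+\kappa,$$
where κ does not depend on L. For large L this gives (6).

*Counting.* Fix π and choose ε uniformly at random. The summands in (6) are independent and lie in [−W,W]. By (5) they have nonpositive means. By Hoeffding's inequality, (6) holds with probability at most $e^{-r/(8W^2)}$.

Every ε satisfies (6) for some run. So there are at least $e^{r/(8W^2)}$ runs on u, a word of length (2N + 1)r. The automaton is exponentially ambiguous. ∎

Taking h = f shows that this f is not finitely ambiguous. It is nevertheless a function of the min-plus series −f, so monotonicity cannot be dropped from Theorem 2.

## 7. Questions left open

Section 5 shows that finite ambiguity of the series of an arbitrary max-plus automaton with rational weights is semi-decidable. It does not settle decidability, a question raised in [KLMP]. I also do not know whether Hadamard factors of polynomially ambiguous series are polynomially ambiguous.
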